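\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Reflexive ideals: a short proof]{A short proof of the nonexistence of reflexive ideals in Iwasawa algebras}
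\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardakov, Wei and Zhang proved that the mod $p$ Iwasawa algebra of a torsionfree compact $p$-adic analytic group with split semisimple Lie algebra has no non-trivial reflexive two-sided ideals, provided $p$ avoids certain primes. We give a short and elementary proof, valid for every odd $p$. It rests on one congruence between group elements and on unique factorisation in a polynomial ring, and it needs neither Frobenius pairs nor microlocalisation. A further page extends the theorem to all primes and all semisimple Lie algebras.
\end{abstract}

\maketitle
\let\le=\leqslant  \let\leq=\leqslant
\let\ge=\geqslant  \let\geq=\geqslant

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}
Fix a prime $p$ and a field $K$ of characteristic $p$. A compact $p$-adic analytic group $G$ has a $\Qp$-Lie algebra $\mathcal L(G)$ and an \emph{Iwasawa algebra}
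\[KG:=\varprojlim K[G/U],\]
where $U$ ranges over the open normal subgroups. For $K=\Fp$ this algebra is usually written $\Omega_G$. Reflexive one-sided ideals, those which are canonically isomorphic to their double duals, are the building blocks in the structure theory of torsion Iwasawa modules \cite{CSS}. When $\mathcal L(G)$ is semisimple, two-sided ideals are expected to be scarce \cite[Questions J and K]{AB1}, and the reflexive ones are the first test of this expectation.

\subsection{Reflexive ideals}
Our purpose is to give a simple proof of the following result.

\begin{thmA}
Let $p$ be odd, and let $G$ be a torsionfree compact $p$-adic analytic group with $\mathcal L(G)$ split semisimple. If a two-sided ideal of $KG$ is reflexive as a right ideal, then it is $0$ or $KG$.
\end{thmA}

This contains the main theorem of Ardakov, Wei and Zhang \cite[Theorem A]{AWZ1}, who assume that $p\geq5$ and that $p\nmid n$ for each summand $\mathfrak{sl}_n(\Qp)$ of $\mathcal L(G)$. The proof occupies \S\S\ref{Prelim}--\ref{Ideals}.

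\subsection{Other primes and other groups}
In \cite[\S0.3]{AWZ2} the conditions on $p$ are conjectured to be unnecessary. The case of $\mathfrak{sl}_2$ is settled in \cite{AWZ1}, and an argument for type $A_n$ is sketched in \cite[\S4]{AWZ2}. In \S\ref{General}, which Theorem A does not need, we remove both these conditions and the splitness.

\begin{thmB}
The conclusion of Theorem A holds for every prime $p$ and every torsionfree compact $p$-adic analytic group $G$ with $\mathcal L(G)$ semisimple.
\end{thmB}

We obtain the corresponding extensions of \cite[Theorems B and 7.3]{AWZ1}.

\begin{corC}
Let $G$ be a compact $p$-adic analytic group with $\mathcal L(G)$ semisimple.
\begin{enumerate}[{(}a{)}]
\item If $G$ is torsionfree, the only normal elements of $KG$ are zero and the units.
\item No quotient of $KG$ by a two-sided ideal has canonical dimension $\dim G-1$.
\end{enumerate}
\end{corC}

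\subsection{The key step}
Let $N$ be a suitable uniform group, let $\fm$ be the maximal ideal of $KN$, and let $I$ be a two-sided ideal. A homomorphism $\lambda:N\to\Fp$ defines a derivation $\partial_\lambda:g\mapsto\lambda(g)g$ of $KN$. If $I$ is stable under all these derivations, then it is generated by $I\cap KN^p$. If this can be repeated indefinitely, then $I$ is trivial.

By combining conjugations by elements of $N^{p^r}$, we show for all large $r$ that
\[\partial_\lambda(I)\,t\subseteq I+\fm^{\deg t+p^r},\]
where the symbol of $t$ is a product of linear forms which may be chosen to avoid any given one. The margin $p^r$ eventually exceeds the degree of any fixed element. If $I$ is reflexive, membership of $I$ can be tested by divisibility by single elements $f$. Taking symbols then leaves a question about divisibility by $\gr f$ in a polynomial ring, where the factor $\gr t$ can be cancelled.

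\subsection{Earlier work}
The proof in \cite{AWZ1} develops a theory of Frobenius pairs, proves a control theorem for normal elements by successive approximation, microlocalises in order to make a given ideal principal, and returns to the original ring by means of pseudo-null modules. Its ``derivation hypothesis'' is checked in a second paper \cite{AWZ2}, using determinants and invariant forms on simple modular Lie algebras. Ardakov and Wadsley \cite{AW} refined the method to obtain lower bounds for the homological height of a nonzero ideal, a finer conclusion which we do not pursue. They also use Frobenius pairs and microlocalisation, and this framework remains in use; see \cite{Z}. Han, Ray and Wei \cite{HRW} treat normal elements, for first congruence subgroups of Chevalley groups, by computing with a presentation.

We use none of the results of these papers, but we owe several ideas to them. The descent from $N$ to $N^p$ by means of commutators with $p^r$-th powers is from \cite{AWZ1}. Coprime products of linear forms appear in \cite{AWZ2}, and Lemma \ref{Identity} is a determinant-free version of \cite[Proposition 1.4]{AWZ2}. The role of the dimensions $\dim\fs v$ in \S\ref{Control}, and the duality argument which opens the proof of Proposition \ref{Approx}, come from \cite[\S4]{AW}. The idea of approximating the derivations $\partial_\lambda$ of $KN$ itself by $p^r$-th powers of automorphisms is due to Ardakov \cite{A}, who studies prime ideals for nilpotent groups using Mahler expansions and a noncommutative valuation.

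The simplification comes from two observations. The elimination can be done inside $KN^{p^r}$, where the error term is automatically small (\S\ref{Approx}). Reflexivity then reduces everything to a principal right ideal, without localising the filtered ring (\S\ref{ProofControl}).

\section{Preliminaries}\label{Prelim}

\subsection{Reflexive right ideals}\label{Refl}
Let $A$ be a noetherian domain with division ring of fractions $Q(A)$, and let $I$ be a nonzero right ideal. The dual and the double dual of $I$ are naturally identified with
\[I^{-1}=\{q\in Q(A):qI\subseteq A\}\quad\text{and}\quad \overline I=\{a\in A:I^{-1}a\subseteq A\};\]
see \cite[\S\S3.1 and 5.1]{MR}. So $I$ is reflexive exactly when
\begin{equation}\label{test}
\text{for each $a\in A\setminus I$ there is $q\in Q(A)$ with $qI\subseteq A$ and $qa\notin A$.}
\end{equation}

\subsection{Open subgroups}\label{Restrict}
Let $G$ be a torsionfree compact $p$-adic analytic group. As in \cite{AWZ1}, we start from the standard fact that $KG$ is a noetherian domain; see \cite[Theorem C]{AB2} and the remark below.

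\begin{lem}
Let $N$ be an open subgroup of $G$. If $I$ is a nonzero reflexive right ideal of $KG$, then $I\cap KN$ is a nonzero reflexive right ideal of $KN$.
\end{lem}

\begin{proof}
Write $KG=\bigoplus_j g_jKN$ using coset representatives. The powers of a nonzero $b\in KG$ satisfy a non-trivial relation $\sum_i b^ic_i=0$ with $c_i\in KN$. After cancelling a power of $b$ we have $0\neq c_0\in bKG\cap KN$. Hence $I\cap KN\neq0$. It also follows that every right fraction over $KG$ can be written with denominator in $KN$, so $Q(KG)=\bigoplus_j g_jQ(KN)$.

Given $a\in KN\setminus I$, choose $q=\sum_j g_jq_j$ as in \eqref{test}, with $q_j\in Q(KN)$. Then $q_j(I\cap KN)\subseteq KN$ for all $j$, while $q_ja\notin KN$ for some $j$.
\end{proof}

\begin{rem}
The result cited from \cite{AB2} is stated for $K=\Fp$, so we recall why it holds in general. The group $G$ is pro-$p$, and the noetherian local ring $KG$ has finite global dimension by \cite{S} and \cite[Theorem 4.1]{Br}. Finitely generated modules thus have finite free resolutions, so their ranks over the domain $KN$, for $N$ open and uniform, are multiples of $[G:N]$. If $b\neq0$, then $bKG$ has positive rank, hence full rank. The right annihilator of $b$ is then torsionfree of rank zero, so it vanishes.
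\end{rem}

\subsection{Uniform groups}\label{Uniform}
Until the end of \S\ref{ControlSec}, $L$ is a $\Zp$-Lie algebra which is free of finite rank $d$ and satisfies $[L,L]\subseteq p^2L$. We write $V=L/pL$, and $\bar v$ for the image of $v\in L$ in $V$. We need the following facts from \cite[Chapters 4, 7 and 9]{DDMS}; those on group algebras pass from $\Fp$ to $K$ by extension of scalars.

The Campbell--Hausdorff series, each of whose homogeneous terms maps $L\times L$ into $L$, makes $L$ into a uniform group $N=\exp(L)$. We have $N^{p^r}=\exp(p^rL)$, and $g=\exp(v)\mapsto\bar g:=\bar v$ is a homomorphism $N\to V$ with kernel $N^p$.

The ring $A=KN$ is local, and its maximal ideal $\fm$ is the augmentation ideal. If $v_1,\dots,v_d$ is a basis of $L$ and $b_i=\exp(v_i)-1$, then $A$ consists of the series $\sum_\alpha c_\alpha b_1^{\alpha_1}\cdots b_d^{\alpha_d}$, with uniquely determined $c_\alpha\in K$. The ideal $\fm^n$ consists of the series with no terms of total degree less than $n$. The graded ring is the polynomial ring
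\[B=\bigoplus_{n\geq0}\fm^n/\fm^{n+1}=K\otimes_{\Fp}\Sym V,\]
where the class of $g-1$ in $\fm/\fm^2$ is $\bar g$.

We say that $a\in\fm^n$ \emph{lifts} its class in $\fm^n/\fm^{n+1}$. For $a\neq0$, the largest such $n$ is $\deg a$ and the corresponding class is the \emph{symbol} $\gr a$. Symbols are multiplicative because $B$ is a domain.

\begin{lem}
Let $r\geq0$ and $A_r=KN^{p^r}\subseteq A$.
\begin{enumerate}[{(}a{)}]
\item For $u\in L$, the element $\exp(p^ru)-1\in A_r\cap\fm^{p^r}$ lifts $\bar u^{p^r}$.
\item The $p^r$-th power of any homogeneous element of $B$ has a lift in $A_r$.
\item $A_r\cap\fm^{np^r+1}\subseteq\fm^{(n+1)p^r}$ for all $n\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
In characteristic $p$ we have $\exp(p^ru)-1=(\exp(u)-1)^{p^r}$. This gives (a), and (b) follows by taking linear combinations of products. It also shows that $A_r$ consists of the series in $b_1^{p^r},\dots,b_d^{p^r}$. So the degree of a nonzero element of $A_r$ is divisible by $p^r$, which is (c).
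\end{proof}

\subsection{Commutators}\label{Comm}
Let $\fn=\{x\in\Qp L:[x,L]\subseteq L\}$. This Lie ring acts on $V$ through $\ad$, and we denote its image by
\[\fs\subseteq\End_{\Fp}(V).\]

\begin{lem}
Let $\xi\in\fs$. For every sufficiently large $r$ there is $\gamma_r\in N$ such that, for all $g\in N$, the element $g^{-1}\gamma_rg\gamma_r^{-1}-1$ lies in $A_r\cap\fm^{p^r}$ and lifts $(\xi\bar g)^{p^r}$.
\end{lem}

\begin{proof}
Let $x\in\fn$ induce $\xi$ and choose $c\geq0$ with $p^cx\in L$. For $r>2c$ put $\gamma_r=\exp(p^rx)$. If $g=\exp(v)$, then
\[g^{-1}\gamma_rg\cdot\gamma_r^{-1}=\exp(p^re^{-\ad v}x)\exp(-p^rx).\]
Both arguments lie in $p^{r-c}L$, so the non-linear Campbell--Hausdorff terms lie in $p^{2(r-c)}L\subseteq p^{r+1}L$. The product is therefore $\exp(p^ru)$, where
\[u\equiv e^{-\ad v}x-x=\sum_{n\geq1}\frac{(-\ad v)^{n-1}}{n!}[x,v]\equiv[x,v]\pmod{pL}.\]
The last congruence holds because $[x,v]\in L$ and $p^{2(n-1)}/n!\in p\Zp$ for $n\geq2$. Now apply Lemma \ref{Uniform}(a).
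\end{proof}

\section{A control theorem}\label{ControlSec}

\subsection{Main result}\label{Control}

\begin{defn}
A vector $v\in V$ is \emph{thin} if $\dim\fs v\leq1$. We write $L'$ for the inverse image in $L$ of the span of the thin vectors.
\end{defn}

The set $N'=\exp(L')$ is the inverse image of the same subspace under $N\to V$, so it is an open subgroup of $N$. In the proof of Theorem A only the zero vector will be thin, and then $N'=N^p$.

\begin{thm}
If a two-sided ideal $I$ of $A=KN$ is reflexive as a right ideal, then
\[I=(I\cap KN')\cdot KN.\]
\end{thm}

We prove this in \S\ref{ProofControl}.

\subsection{A polynomial identity}\label{Identity}
For each nonzero $w\in V$ define
\[\Delta_w=\prod_{u\in V\setminus\Fp w}u\ \in B,\]
a homogeneous polynomial of degree $D=p^d-p$. These polynomials have \emph{no common factor}: up to a scalar, an irreducible factor of one of them is a nonzero vector $u\in V$, and $u$ does not divide $\Delta_u$.

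\begin{lem}
Let $\mu\in V^*=\Hom(V,\Fp)$ be nonzero, with $\mu(w)=0$. There are homogeneous elements $E_s\in B$ of degree $D-p^s$, for $0\leq s<d$, such that
\[\mu(v)\Delta_w=\sum_sv^{p^s}E_s\quad\text{for all }v\in V.\]
\end{lem}

\begin{proof}
For a subspace $W\subseteq V$, the polynomial $P_W(T)=\prod_{u\in W}(T+u)\in B[T]$ involves only the powers $T^{p^s}$. This classical fact \cite{O} follows by induction on $\dim W$, since
\[P_{W\oplus\Fp u}(T)=\prod_{c\in\Fp}\bigl(P_W(T)+cP_W(u)\bigr)=P_W(T)^p-P_W(u)^{p-1}P_W(T).\]
Take $W=\ker\mu$. The map $v\mapsto P_W(v)$ is $\Fp$-linear on $V$ and vanishes on $W$. Evaluating it at a vector with $\mu(v)=1$ shows that
\[P_W(v)=\mu(v)\prod_{\mu(u)=1}u\quad\text{for all }v\in V.\]
The product divides $\Delta_w$ because $\mu(w)=0$. Multiply both sides by the quotient.
\end{proof}

\subsection{Approximating derivations}\label{Approx}
For $\lambda\in V^*$, the rule $\partial_\lambda(g)=\lambda(\bar g)g$ defines compatible linear operators on the algebras $K[N/N^{p^r}]$, $r\geq1$. It therefore defines a continuous $K$-linear operator $\partial_\lambda$ on $A$.

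\begin{prop}
Let $I$ be any two-sided ideal of $A$, let $\lambda\in V^*$ vanish on the thin vectors, and let $0\neq w\in V$. If $r$ is sufficiently large and $t\in A_r$ lifts $\Delta_w^{p^r}$, then
\[\partial_\lambda(I)\,t\subseteq I+\fm^{(D+1)p^r}.\]
\end{prop}

\begin{proof}
Consider the functionals $\mu\circ\xi$, where $\xi\in\fs$ and $0\neq\mu\in V^*$ satisfies $\mu(w)=0$. A vector $v$ killed by all of them has $\fs v\subseteq\Fp w$, so it is thin and is killed by $\lambda$. Hence $\lambda$ lies in their span. The assertion is linear in $\lambda$, so we may assume that $\lambda=\mu\circ\xi$.

Let $g\in N$. Putting $v=\xi\bar g$ in Lemma \ref{Identity} and taking $p^r$-th powers gives
\begin{equation}\label{symbols}
\lambda(\bar g)\Delta_w^{p^r}=\sum_s(\xi\bar g)^{p^{r+s}}E_s^{p^r}.
\end{equation}
Choose lifts $e_s\in A_r$ of $E_s^{p^r}$ by Lemma \ref{Uniform}(b), and elements $\gamma_{r+s}$ by Lemma \ref{Comm}. These choices do not depend on $g$. The element
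\[\lambda(\bar g)t-\sum_s\bigl(g^{-1}\gamma_{r+s}\,g\,\gamma_{r+s}^{-1}-1\bigr)e_s\]
lies in $A_r\cap\fm^{Dp^r}$, and its class in degree $Dp^r$ is zero by \eqref{symbols}. By Lemma \ref{Uniform}(c) it lies in $\fm^{(D+1)p^r}$. Multiplying on the left by $g$, we find that
\[\partial_\lambda(a)\,t\equiv\sum_s\bigl(\gamma_{r+s}\,a\,\gamma_{r+s}^{-1}-a\bigr)e_s\pmod{\fm^{(D+1)p^r}}\]
for $a=g$. By linearity and continuity the congruence holds for every $a\in A$. When $a\in I$, its right hand side belongs to $I$.
\end{proof}

\subsection{Proof of Theorem \ref{Control}}\label{ProofControl}
We may assume that $I\neq0$. Let $\lambda\in V^*$ vanish on the thin vectors. We claim that $\partial_\lambda(I)\subseteq I$.

Suppose that $a\in I$ and $\partial_\lambda(a)\notin I$. Apply \eqref{test} to $\partial_\lambda(a)$ and write $q=f^{-1}h$ with $f,h\in A$. Then
\[hI\subseteq fA\quad\text{and}\quad h\,\partial_\lambda(a)\notin fA.\]
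The coset $h\,\partial_\lambda(a)+fA$ contains an element $y$ such that
\begin{equation}\label{nodiv}
\gr f\nmid\gr y.
\end{equation}
Indeed, whenever $\gr y=\gr f\cdot\gr c$ we can replace $y$ by $y-fc$, which has larger degree. If this went on for ever, the sum of the elements $c$ would converge and the coset would be $fA$.

Let $0\neq w\in V$. Take $r$ and $t$ as in Proposition \ref{Approx}, with $p^r>\deg y$. Then
\[yt\in h\,\partial_\lambda(a)\,t+fA\subseteq fA+\fm^{(D+1)p^r},\]
whereas $\deg(yt)=\deg y+Dp^r<(D+1)p^r$. So $yt$ has the same symbol as an element of $fA$, which means that
\[\gr f\ \text{ divides }\ \gr y\cdot\Delta_w^{p^r}.\]
As $V$ is finite, one value of $r$ serves for all $w$. Since $B$ is a unique factorisation domain and the $\Delta_w$ have no common factor, $\gr f$ divides $\gr y$. This contradicts \eqref{nodiv} and proves the claim.

It follows that $I$ is stable under $\pi=\prod_\lambda(1-\partial_\lambda^{p-1})$, the product being over all $\lambda$ as above. The operator $\pi$ fixes the elements of $N'$ and kills the other elements of $N$, so $\pi(I)\subseteq I\cap KN'$. Finally, every $a\in I$ equals $\sum_g\pi(ag^{-1})g$, where $g$ runs over representatives of the cosets $N'g$. \qed

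\section{Ideals in Iwasawa algebras}\label{Ideals}

\subsection{Descent}\label{Descent}
Let $G$ be a torsionfree compact $p$-adic analytic group and put $\fg=\mathcal L(G)$. Fix an open uniform subgroup $\Gamma=\exp(M)$, so that $M$ is a $\Zp$-lattice in $\fg$. Call a lattice $L$ of full rank in $\fg$ \emph{small} if $L\subseteq M$ and $[L,L]\subseteq p^2L$. In that case $\exp(L)$ is an open subgroup of $G$ to which \S\ref{ControlSec} applies.

\begin{prop}
Suppose that there are small lattices $L_0,L_1,\dots$ with $L_{n+1}=L_n'$ for all $n$ and $\bigcap_nL_n=0$. Then $0$ and $KG$ are the only two-sided ideals of $KG$ which are reflexive as right ideals.
\end{prop}

\begin{proof}
Suppose that $I$ is another one. Put $N_n=\exp(L_n)$ and $I_n=I\cap KN_n$. By Lemma \ref{Restrict}, each $I_n$ is nonzero and reflexive as a right ideal. Theorem \ref{Control} gives $I_n=I_{n+1}KN_n$, so $I_0=I_nKN_0$ for all $n$.

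By compactness, any open normal subgroup $U$ of $N_0$ contains some $N_n$. The proper ideal $I_n$ lies in the augmentation ideal of $KN_n$, so $I_0$ maps to zero in $K[N_0/U]$. As $U$ is arbitrary, $I_0=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem A}\label{ProofA}
Let $\fh$ be a split Cartan subalgebra of $\fg$. Choose the root vectors $x_\alpha$ of a Chevalley basis \cite[\S25.2]{H}. Thus the structure constants are integers, and $h_\alpha=[x_\alpha,x_{-\alpha}]$ is the coroot of $\alpha$. Put
\[H=\{h\in\fh:\alpha(h)\in\Zp\text{ for every root }\alpha\},\qquad C=H\oplus\bigoplus_\alpha\Zp x_\alpha.\]
The lattice $C$ is closed under the bracket, so $L=p^mC$ is small for all large $m$, and $C\subseteq\fn$. Identify $V$ with the Lie algebra $C/pC$ by dividing by $p^m$. Then $\fs v\supseteq[V,v]$ for every $v\in V$.

We check that no nonzero vector $v=h+\sum_\alpha c_\alpha x_\alpha$ of $V$ is thin, where $h\in H/pH$ and $c_\alpha\in\Fp$.
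\begin{itemize}
\item Suppose that some $c_\alpha\neq0$. Then $[h_\alpha,v]$ has $x_\alpha$-coefficient $2c_\alpha\neq0$ and has no component in $H/pH$. The component of $[x_{-\alpha},v]$ in $H/pH$ is $-c_\alpha h_\alpha$, which is nonzero because $\alpha(h_\alpha)=2\neq0$. So these two brackets are linearly independent.
\item Otherwise $v=h$, and by the definition of $H$ some root has $\alpha(h)\neq0$ in $\Fp$. The two brackets $[x_{\pm\alpha},v]=\mp\alpha(h)x_{\pm\alpha}$ are then linearly independent.
\end{itemize}
Hence $L'=pL$ for all large $m$, and Proposition \ref{Descent} applies to $L_n=p^{m+n}C$. \qed

\section{The case of an arbitrary semisimple Lie algebra}\label{General}

\subsection{Thin vectors do not span}\label{Span}
When $p=2$ or $\fg$ is not split, the natural lattices may have nonzero thin vectors. The descent still makes progress at every step, whichever lattice is used.

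\begin{lem}
Let $L$ be as in \S\ref{Uniform}, with $\Qp L$ nonzero and semisimple. Then $L'\neq L$.
\end{lem}

\begin{proof}
The centre of $\Qp L$ is zero, so $\fn$ embeds in $\End(L)$ and is a lattice of rank $d$. The kernel of $\fn\to\fs$ is $p\fn$. Thus $\fs$ is a Lie subalgebra of $\End(V)$ of dimension $d$. Its elements have trace zero because $\Qp L$ is perfect.

Suppose that $V$ has a basis of thin vectors $v_1,\dots,v_d$, with dual basis $v_1^*,\dots,v_d^*$. Choose nonzero $w_i\in V$ with $\fs v_i\subseteq\Fp w_i$. Then $\fs$ lies in the span of the $d$ maps $\xi_i:v\mapsto v_i^*(v)w_i$, and so it equals this span. In particular
\[v_i^*(w_i)=\tr\xi_i=0\quad\text{for all }i.\]
Pick $i$ with $v_i^*(w_1)\neq0$; necessarily $i\neq1$. The nonzero vector $[\xi_i,\xi_1]v_1=v_i^*(w_1)w_i$ lies in $\fs v_1\subseteq\Fp w_1$. So $w_i$ is a nonzero multiple of $w_1$, and $v_i^*(w_i)\neq0$, a contradiction.
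\end{proof}

\subsection{Proof of Theorem B}\label{ProofB}
Keep the notation of \S\ref{Descent}, and write $\fg=\bigoplus_j\fg_j$ as a sum of simple ideals. The group $\Gamma$ acts on $\fg$ by the automorphisms $\Ad(\exp x)=e^{\ad x}$, which preserve $M$ and each $\fg_j$. Let $R\subseteq\End(\fg)$ be the $\Zp$-span of $\Ad(\Gamma)$. The finite dimensional algebra $\Qp R$ is closed, so it contains $\ad x=\log\Ad(\exp x)$ for all $x\in M$. Hence $\ad(p^cM)\subseteq p^2R$ for some $c\geq0$. Consequently
\begin{enumerate}[{(}i{)}]
\item every $\Gamma$-stable lattice of full rank in $p^cM$ is small, and
\item every $\Gamma$-stable subspace of $\fg$ is an ideal.
\end{enumerate}

The operation $L\mapsto L'$ commutes with automorphisms of $\fg$. It also commutes with direct sums of Lie algebras. Indeed, for a direct sum we have $V=\bigoplus V_j$ and $\fs=\bigoplus\fs_j$, so $\fs v=\bigoplus\fs_jv_j$. Thus the components of a thin vector are thin, and a thin vector of $V_j$ is thin in $V$.

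Start with $L_0=\bigoplus_j(p^cM\cap\fg_j)$ and put $L_{n+1}=L_n'$. By induction, each $L_n$ is $\Gamma$-stable, hence small by (i), and is the direct sum of the lattices $L_{n,j}=L_n\cap\fg_j$. By Lemma \ref{Span}, each chain $L_{0,j}\supset L_{1,j}\supset\cdots$ is strictly decreasing. Its intersection therefore has infinite index in $L_{0,j}$, and spans a proper $\Gamma$-stable subspace of $\fg_j$. This subspace is zero by (ii). So $\bigcap_nL_n=0$, and Proposition \ref{Descent} applies. \qed

\begin{rem}
For $p=2$ and $L=2^l\mathfrak{sl}_2(\mathbb Z_2)$, with $l\geq2$ and standard basis $e,h,f$, one finds $L'=2L+2^l\mathbb Z_2h$ and $L''=2L$. This is the two-step descent constructed by hand in \cite[\S8.1]{AWZ1}.
\end{rem}

\subsection{Proof of Corollary C}
(a) A nonzero normal element generates a two-sided ideal which is free of rank one as a right module, and hence reflexive. By Theorem B this ideal is $KG$.

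(b) The canonical dimension of a finitely generated module $X$ is $\dim G-j(X)$, where the grade $j(X)$ is the least $i$ with $\Ext^i_{KG}(X,KG)\neq0$. Let $N$ be an open normal uniform subgroup and put $A=KN$. We use two standard properties of the grade. It is unchanged by restriction to $A$ \cite[Lemma 5.4]{AB2}, and over the Auslander-regular ring $A$ it does not decrease on passing to a submodule or a quotient \cite{Bj}.

Suppose that $I$ is a two-sided ideal with $j(KG/I)=1$, and let $J=I\cap A$. As a right $A$-module, $KG/I$ contains $A/J$ and is a quotient of a finite direct sum of copies of $A/J$. So $A/J$ has grade $1$. Hence $J\neq0$ and $J^{-1}/A\cong\Ext^1_A(A/J,A)\neq0$. The right ideal $\overline J$ is therefore nonzero and proper. It satisfies \eqref{test} by its definition, and it is two-sided because $J^{-1}A\subseteq J^{-1}$. This contradicts Theorem B for $N$. \qed

\end{document}
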